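\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\conv}{{\mathsf{conv}}}
\newcommand{\sep}{{\mathsf{sep}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xc}{\mathrm{xc}}
\newcommand{\bits}{\{0,1\}}

\begin{document}

\title{Elementary bounds on the separation complexity of subsets of the Boolean cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Hrube\v{s} and Talebanfard, with a slightly better lower bound:
\begin{enumerate}
\item each $A\subseteq\bits^n$ is the set of Boolean points of a polytope of extension complexity $O(2^{n/2})$,
\item for almost all $A$, any such polytope has extension complexity $\Omega(2^{n/3})$.
\end{enumerate}
The proof needs only linear algebra and calculus. A separate construction improves the first bound to $O(2^{n/3})$, so the second is optimal up to a constant factor.
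\end{abstract}

\section{Introduction}

Auxiliary variables can shorten a linear program dramatically. Extension complexity, whose study goes back to Yannakakis \cite{Yannakakis}, counts the inequalities needed to describe a polytope when such variables are allowed. Rothvo{\ss} \cite{Rothvoss} proved that for most $A\subseteq\bits^n$, the convex hull of $A$ needs $2^{\frac n2(1-o(1))}$ inequalities. If we only want to decide which Boolean points belong to $A$, we may replace the convex hull by any polytope with the same Boolean points. The resulting measure, separation complexity, is closely tied to circuit complexity \cite{HrubesEps}.

Hrube\v{s} \cite{HrubesReal} used quantifier elimination to show that separation complexity can be $2^{\Omega(n)}$; his method has recently been applied to virtual extension complexity as well \cite{BHKL}. Hrube\v{s} and Talebanfard \cite{HT} then placed the worst case between $2^{\frac n3(1-o(1))}$ and $O(2^{n/2})$. Most of their work goes into the lower bound. They fix the combinatorial type of the extension, write its vertices as rational functions, and recover the facets of the projection from these vertices. They then apply two substantial results: Warren's bound on sign patterns \cite{Warren} and Alon's bound on the number of combinatorial types \cite{AlonPolytopes}.

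Our proof never describes the projection. A Boolean point lies in it precisely when a certain system of inequalities is solvable, and solvability can be read from the signs of minors. This removes the face lattices, the rational functions and the restriction to full-dimensional sets. Moreover, there are so many minors that a crude bound on sign patterns is enough, and we prove one directly. Neither Warren's theorem nor Alon's is needed.

The ingredients have precedents. Signs of minors were used to count polytopes by Goodman and Pollack \cite{GP} and by Alon \cite{AlonPolytopes}. Closest to our argument is that of Sakaue and Oki \cite[Section 4.1]{SO}, who combine basic solutions with Warren's theorem to bound the pseudo-dimension of a family of linear programs. The sources of the other ideas are given where we use them.

We also show that $2^{n/3}$ is the true order of magnitude. This appears to be new. It is proved last, and the other proofs do not depend on it.

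\section{The main result}

For a polytope $P\subseteq\R^n$, the \emph{extension complexity} $\xc(P)$ is the least number of facets of a polytope $Q$ such that $P=\pi(Q)$ for some affine map $\pi$. Recall that a polytope defined by $r$ inequalities and any number of equations has at most $r$ facets. The \emph{separation complexity} of $A\subseteq\bits^n$ is
\[
\sep(A):=\min\{\xc(P):\ P\subseteq\R^n \text{ is a polytope with } P\cap\bits^n=A\}\,.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Every $A\subseteq\bits^n$ satisfies $\sep(A)\le 3\cdot 2^{n/2}$.
\item For every constant $0<\gamma<1$, all but an $o(1)$ fraction of the sets $A\subseteq\bits^n$ satisfy $\sep(A)>\gamma 2^{n/3}$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{HT}, whose lower bound is $2^{\frac n3(1-o(1))}$. The two parts are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Theorem \ref{thm:tight} below supplies the matching upper bound, and hence
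\[
\max_{A\subseteq\bits^n}\sep(A)=\Theta(2^{n/3})\,.
\]

\section{The upper bound}\label{sec:upper}

This part was already simple in \cite{HT}. We use the same construction, written in one step and without the intermediate lemma on graphs.

For $X=\bits^k$, let $\Delta_X\subseteq\R^X$ be the simplex of probability vectors, with vertices $e_a$, $a\in X$. For $p\in\Delta_X$, put $\bar p:=\sum_{a\in X}p_a a\in\R^k$. Since the points of $X$ are vertices of $[0,1]^k$,
\begin{equation}\label{eq:vertex}
\bar p=a\in X \quad\text{if and only if}\quad p=e_a\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Write $\bits^n=X\times Y$ with $X=\bits^{\lfloor n/2\rfloor}$ and $Y=\bits^{\lceil n/2\rceil}$. Let $Q$ consist of the pairs $(p,q)\in\Delta_X\times\Delta_Y$ satisfying
\[
p_a\le\sum_{b:\,(a,b)\in A}q_b\,,\qquad a\in X\,,
\]
and let $\pi(p,q):=(\bar p,\bar q)$. By \eqref{eq:vertex}, a Boolean point $(a,b)$ is in $\pi(Q)$ iff $(e_a,e_b)\in Q$, which holds iff $(a,b)\in A$. The number of inequalities is $2|X|+|Y|\le3\cdot2^{n/2}$.
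\end{proof}

\section{The lower bound}\label{sec:lower}

We will count the sets of small separation complexity. The first lemma reduces this to counting signs of determinants.

\begin{lemma}\label{lem:minors}
Consider systems $By\le c$, with $B\in\R^{m\times d}$ and $c\in\R^m$, whose solution set is bounded. Whether such a system is solvable depends only on the signs of the $d\times d$ minors of $B$ and of the $(d+1)\times(d+1)$ minors of $(B\,|\,c)$.
\end{lemma}

\begin{proof}
A non-empty polytope has a vertex. So the system is solvable iff, for some set $I$ of $d$ rows with $\det B_I\neq0$, the point $y=B_I^{-1}c_I$ satisfies $c_j-B_jy\ge0$ for all rows $j\notin I$. Subtracting $By$ from the last column of $(B\,|\,c)$ shows that
\[
\det\begin{pmatrix}B_I&c_I\\ B_j&c_j\end{pmatrix}=\det B_I\cdot(c_j-B_jy)\,.
\]
Hence the signs of the minors determine the sign of each $c_j-B_jy$.
\end{proof}

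The \emph{sign pattern} of real polynomials $f_1,\dots,f_s$ at a point $z$ is the vector in $\{-,0,+\}^s$ listing the signs of $f_1(z),\dots,f_s(z)$. The next lemma is a weak form of Warren's bound \cite{Warren}. Its proof combines familiar devices: replacing $f_i$ by $f_i\pm\epsilon$ \cite{AlonTools}, counting components by critical points \cite{Milnor}, perturbing by high powers of the variables \cite{BPR}, and a dimension count in the spirit of \cite{RBG}.

\begin{lemma}\label{lem:signs}
Any $s\ge1$ real polynomials of degree at most $k\ge1$ in $\ell$ variables have at most $(5sk)^\ell$ sign patterns.
\end{lemma}

\begin{proof}
Call the polynomials $f_1,\dots,f_s$, and let $Z\subseteq\R^\ell$ contain one point for each sign pattern. Take $\epsilon>0$ smaller than all non-zero values $|f_i(z)|$, $z\in Z$. Set $D:=4sk+1$ and
\[
F:=\prod_{i=1}^s(f_i^2-\epsilon^2)^2\,,\qquad G:=\lambda F-\sum_{j=1}^\ell x_j^{D+1}\,.
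\]
Since $F>0$ on $Z$, we can choose $\lambda$ so that the open set $U:=\{x: G(x)>0\}$ contains $Z$. This set is bounded, because $D+1$ is even and $\deg F<D$.

The points of $Z$ lie in distinct connected components of $U$. Indeed, on a path between two of them some $f_i$ takes the value $\epsilon$ or $-\epsilon$, and there $F=0$ and $G\le0$. As $G$ vanishes on the boundary of each component, it has a local maximum inside each. We thus obtain a set $C$ of $|Z|$ points at which the gradient of $G$ vanishes, that is,
\[
x_j^{D}=\frac{\lambda}{D+1}\cdot\frac{\partial F}{\partial x_j}\,,\qquad j=1,\dots,\ell\,.
\]
The right-hand sides have degree less than $D$. So a monomial divisible by some $x_j^D$ agrees on $C$ with a polynomial of smaller degree. By induction on the degree, every polynomial agrees on $C$ with a linear combination of the $D^\ell$ monomials whose exponents are all less than $D$. By interpolation, every function $C\to\R$ is given by a polynomial. Therefore $|Z|=\dim\R^C\le D^\ell\le(5sk)^\ell$.
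\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Let $r:=\lfloor\gamma2^{n/3}\rfloor$ and $m:=r+2n$. Suppose that $|A|\ge2$ and $A=\pi(Q)\cap\bits^n$, where $Q$ has at most $r$ facets. Passing to the affine hull of $Q$, we may assume that $Q\subseteq\R^d$ with $1\le d\le r$, and that $Q$ is defined by $r$ inequalities (possibly repeated). A point $\sigma\in\bits^n$ belongs to $A$ iff there is $y\in Q$ with $\pi(y)\le\sigma$ and $-\pi(y)\le-\sigma$. These conditions form a system
\begin{equation}\label{eq:system}
By\le c+(0,\dots,0,\sigma,-\sigma)^T\,,
\end{equation}
where $B\in\R^{m\times d}$ and $c\in\R^m$ do not depend on $\sigma$. Its solution set is contained in $Q$, so it is bounded.

Fix $d$, and regard the $m(d+1)\le m^2$ entries of $B$ and $c$ as variables. For each $\sigma$, the solvability of \eqref{eq:system} is decided by the signs of the $\binom md+\binom m{d+1}\le2^m$ minors from Lemma \ref{lem:minors}. Hence $A$ is determined by the sign pattern of a fixed list of at most $2^{n+m}$ polynomials of degree at most $m$. Applying Lemma \ref{lem:signs} for each $d$, the number of such sets $A$ is at most
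\[
r\cdot\left(5m\,2^{n+m}\right)^{m^2}=2^{(1+o(1))m^3}=2^{(\gamma^3+o(1))2^n}\,.
\]
Together with the $2^n+1$ sets of size at most one, this is an $o(1)$ fraction of all $2^{2^n}$ subsets of $\bits^n$.
\end{proof}

\subsection{The lower bound is tight}

The count above allows each of roughly $r^2$ coefficients to carry roughly $r$ bits. We now show that a linear program can really read that many bits from its coefficients. The analogous technique for neural networks is known as bit extraction \cite{BMM}.

We use a Klee--Minty cube all of whose vertices survive a projection to the plane. Such projections were found by G\"artner et al.\ \cite{GHOT}, following constructions of Murty and Goldfarb discussed there. Our verification is by a telescoping sum, close to the folding constructions in \cite{BN,Yarotsky}. We write $[m]$ for $\{1,\dots,m\}$.

\begin{lemma}\label{lem:cube}
There exist a polytope $K\subseteq\R^m$ defined by $2m$ inequalities, an affine map $\phi:\R^m\to\R^2$, and points $v^S\in K$, $S\subseteq[m]$, such that
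\begin{enumerate}
\item $v^S_k\ge0$ iff $k\in S$,
\item $v^S$ is the only point $x\in K$ with $\phi(x)=\phi(v^S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the convention $x_0=0$, define $K$ by
\[
|x_k|\le x_{k-1}+2^k\,,\qquad k\in[m]\,.
\]
By induction, $|x_k|<2^{k+1}$ on $K$. Define $v=v^S$ by $v_0=0$ and $v_k=\pm(v_{k-1}+2^k)$, taking the plus sign iff $k\in S$. Again by induction, $0<v_{k-1}+2^k<2^{k+1}$. Hence $v\in K$ and part 1 holds.

Let $\phi_1(x):=x_m$ and $\phi_2(x):=\sum_{k=1}^m(2^{k+1}x_{k-1}+4^k)$. Then
\[
\phi_2(x)-\phi_1(x)^2=\sum_{k=1}^m\left((x_{k-1}+2^k)^2-x_k^2\right).
\]
The summands are non-negative on $K$ and vanish at $v$. If $x\in K$ and $\phi(x)=\phi(v)$, they must therefore vanish at $x$ too, and so $x_{k-1}=|x_k|-2^k$ for all $k$. Since $v$ obeys the same recurrence and $x_m=v_m$, we get $x=v$.
\end{proof}

\begin{theorem}\label{thm:tight}
Every $A\subseteq\bits^n$ satisfies $\sep(A)\le10\cdot2^{\lceil n/3\rceil}$.
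\end{theorem}

\begin{proof}
Write $\bits^n=X\times Y\times W$, where each factor is a Boolean cube of dimension at most $\lceil n/3\rceil$, and list $W$ as $w_1,\dots,w_m$. Take $K$ and $\phi$ from Lemma \ref{lem:cube}. For $a\in X$ and $b\in Y$, let
\[
S(a,b):=\{k\in[m]:(a,b,w_k)\in A\}\,.
\]
Choose $M$ with $\|x\|_\infty\le M$ and $\|\phi(x)-\phi(x')\|_\infty\le M$ for all $x,x'\in K$. Let $Q$ consist of the points $(p,q,t,x)\in\Delta_X\times\Delta_Y\times\Delta_W\times K$ satisfying
\begin{align}
\Big\|\phi(x)-\sum_{b\in Y}q_b\,\phi(v^{S(a,b)})\Big\|_\infty&\le M(1-p_a)\,, && a\in X\,,\label{eq:lookup}\\
-x_k&\le M(1-t_{w_k})\,, && k\in[m]\,,\label{eq:read}
\end{align}
and let $\pi(p,q,t,x):=(\bar p,\bar q,\bar t)$. Each condition in \eqref{eq:lookup} amounts to four linear inequalities, so $Q$ is defined by $5|X|+|Y|+4m\le10\cdot2^{\lceil n/3\rceil}$ inequalities.

By \eqref{eq:vertex}, a Boolean point $(a,b,w_k)$ is in $\pi(Q)$ iff $(e_a,e_b,e_{w_k},x)\in Q$ for some $x\in K$. By the choice of $M$, conditions \eqref{eq:lookup} and \eqref{eq:read} then reduce to
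\[
\phi(x)=\phi(v^{S(a,b)})\,,\qquad x_k\ge0\,.
\]
By Lemma \ref{lem:cube}, such an $x\in K$ exists iff $k\in S(a,b)$. Hence $\pi(Q)\cap\bits^n=A$.
\end{proof}

In view of \cite{Rothvoss}, a typical $A$ is thus exponentially cheaper to separate than $\conv(A)$ is to describe. The theorem does not address Problem 1 of \cite{HT}, which asks whether $\xc(\conv(A))\le O(2^{cn})$ always holds for some constant $c<1$.

\begin{thebibliography}{99}

\bibitem{AlonPolytopes}
N.~Alon. The number of polytopes, configurations and real matroids. \emph{Mathematika}, 33:62--71, 1986.

\bibitem{AlonTools}
N.~Alon. Tools from higher algebra. In \emph{Handbook of Combinatorics}, volume~2, pages 1749--1783. MIT Press, 1996.

\bibitem{BMM}
P.~L. Bartlett, V.~Maiorov, and R.~Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. \emph{Neural Computation}, 10:2159--2173, 1998.

\bibitem{BPR}
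S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2006.

\bibitem{BN}
A.~Ben-Tal and A.~Nemirovski. On polyhedral approximations of the second-order cone. \emph{Math. Oper. Res.}, 26:193--205, 2001.

\bibitem{BHKL}
A.~E. Black, C.~Hertrich, S.~Kober, and G.~Loho. Two linear programs are better than one. arXiv:2610.15909, 2026.

\bibitem{GHOT}
B.~G\"artner, C.~Helbling, Y.~Ota, and T.~Takahashi. Large shadows from sparse inequalities. arXiv:1308.2495, 2013.

\bibitem{GP}
J.~E. Goodman and R.~Pollack. Upper bounds for configurations and polytopes in $\R^d$. \emph{Discrete Comput. Geom.}, 1:219--227, 1986.

\bibitem{HrubesEps}
P.~Hrube\v{s}. On $\epsilon$-sensitive monotone computations. \emph{Computational Complexity}, 29, 2020.

\bibitem{HrubesReal}
P.~Hrube\v{s}. On the complexity of computing a random Boolean function over the reals. \emph{Theory of Computing}, 16(9):1--12, 2020.

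\bibitem{HT}
P.~Hrube\v{s} and N.~Talebanfard. On the extension complexity of polytopes separating subsets of the Boolean cube. \emph{Discrete Comput. Geom.}, 70:268--278, 2023. arXiv:2105.11996.

\bibitem{Milnor}
J.~Milnor. On the Betti numbers of real varieties. \emph{Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem{RBG}
L.~R\'onyai, L.~Babai, and M.~K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J. Amer. Math. Soc.}, 14:717--735, 2001.

\bibitem{Rothvoss}
T.~Rothvo{\ss}. Some 0/1 polytopes need exponential size extended formulations. \emph{Math. Program.}, 142:255--268, 2013.

\bibitem{SO}
S.~Sakaue and T.~Oki. Generalization bound and learning methods for data-driven projections in linear programming. arXiv:2309.00203, 2023.

\bibitem{Warren}
H.~E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133:167--178, 1968.

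\bibitem{Yannakakis}
M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{J. Comput. System Sci.}, 43:441--466, 1991.

\bibitem{Yarotsky}
D.~Yarotsky. Error bounds for approximations with deep ReLU networks. \emph{Neural Networks}, 94:103--114, 2017.

\end{thebibliography}

\end{document}
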